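\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ol}{\mathcal{O}(\sqrt{\lambda})}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Plurisubharmonic defining functions and type 4]{Local and global plurisubharmonic defining functions for domains of type 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a smooth pseudoconvex domain in $\C^2$ has a plurisubharmonic smooth local defining function near every boundary point of type $4$. This remains true in $\C^n$ at points of Levi corank one, and it fails for corank two. For bounded domains of type at most $4$ in $\C^2$, we show that all global obstructions are located on closed complex tangential curves and on tori of weakly pseudoconvex points. For real-analytic boundaries, this leads to a necessary and sufficient condition in terms of return maps.
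\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with the range of pseudoconvex boundaries on which plurisubharmonic smooth defining functions are guaranteed to exist. Strictly pseudoconvex boundaries always have them. We treat the first degenerate case, that of type $4$.

Local existence may fail at weakly pseudoconvex points. This was discovered by Forn{\ae}ss \cite{Fo} in $\C^3$, and Behrens \cite{Be} found a real-analytic example of type $6$ in $\C^2$. Gallagher--Harz \cite{GH} give examples in $\C^2$ of every type $2k\ge6$. In the positive direction, they obtain plurisubharmonic smooth local defining functions at points of \emph{strict type $4$}, that is, at weakly pseudoconvex points where the Levi form $\lambda$ satisfies
\begin{align}\label{E:strict}
 L\bar L\lambda>|LL\lambda|
\end{align}
for a tangential $(1,0)$-vector field $L$, see \cite[Theorem 5.1 and Section 6]{GH}. The remaining points of type $4$, at which the two sides of \eqref{E:strict} agree, are left open there. Other conditions for local existence are studied by Mernik \cite{Me1,Me2}.

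Our first results settle the local question for type $4$. We remove the hypothesis \eqref{E:strict} and, at the same time, the restriction to $\C^2$: \emph{a smooth pseudoconvex domain in $\C^n$ has a plurisubharmonic smooth local defining function near each boundary point of D'Angelo type at most $4$ and Levi corank at most $1$}, see Theorem \ref{T:local}. The function is real-analytic if the boundary is. Neither bound can be raised. For the type this follows from the examples just mentioned. For the corank, Theorem \ref{T:counter} gives a polynomial counterexample of type $4$ and corank $2$ in every dimension $n\ge3$.

As in \cite{GH}, the task is to find a real solution of a complex first order equation, up to an error $\Ol$. The solution in \cite{GH} is an algebraic expression in derivatives of $\lambda$. We instead restrict the equation to a real hypersurface $S$ in the boundary that contains the weakly pseudoconvex points. One real component of the equation then prescribes a derivative transverse to $S$, and the other one is an ordinary differential equation along a one-dimensional foliation of $S$.

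This foliation also governs the global problem. Local existence everywhere does not imply global existence, as shown by the worm domain \cite{DF1} and by a real-analytic domain of Forn{\ae}ss \cite{Fo}. Noell \cite{No} and Belhachemi--Noell \cite{BN} pass from local to global defining functions that are plurisubharmonic on the boundary, for real-analytic domains whose weakly pseudoconvex set satisfies an additional geometric condition. In \cite{GH}, global existence is proved when \eqref{E:strict} holds at all weakly pseudoconvex points.

Let $\Omega\Subset\C^2$ be any smooth pseudoconvex domain of type at most $4$, and let $W$ be its set of weakly pseudoconvex boundary points. In Theorem \ref{T:global} we show that a plurisubharmonic smooth global defining function exists as soon as one exists near each closed complex tangential curve in $W$, and near each torus in $W$ that contains no such curve. For a torus, the condition is that the return map of the foliation be smoothly conjugate to a rotation. For a closed curve along which $\lambda|_S$ vanishes to order $2k$, the condition is that the return map satisfy
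\[
 P(t)=t+\OO(t^{k+1}).
\]
For real-analytic boundaries, where $k=\infty$ is read as $P=\mathrm{id}$, this is a complete criterion. For smooth boundaries one case remains without an explicit test, see Remark \ref{R:flat}. Finally, Theorem \ref{T:realize} shows that these obstructions do occur. In particular, small divisors alone can prevent a real-analytic domain of type $4$ from having a plurisubharmonic defining function.

\section{Preliminaries}

\subsection{Conventions}
Throughout, $\Omega\subset\C^n$ is a domain with smooth, i.e., $\mathcal C^\infty$, boundary $M$, and $r$ is a smooth (local) defining function. We write
\[
 H_f(V,V')=\sum_{j,k}f_{z_j\bar z_k}V^j\overline{V'^k}.
\]
A function $f$ is \emph{plurisubharmonic on $M$} if $H_f\ge0$ on all of $\C^n$ at the points of $M$. When no such qualification is made, plurisubharmonicity is meant on an open subset of $\C^n$. By \emph{type} we mean the D'Angelo type, the supremum of the normalized orders of contact of holomorphic curves with $M$.

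If $\rho$ is a $\mathcal C^2$-smooth defining function, then $\rho=gr$ with $g>0$ of class $\mathcal C^1$, and
\begin{align}\label{E:product}
 \rho_{z_j\bar z_k}=g\,r_{z_j\bar z_k}+g_{z_j}r_{\bar z_k}+r_{z_j}g_{\bar z_k}\quad\text{on }M.
\end{align}
Indeed, $\rho_{z_j}=gr_{z_j}+rg_{z_j}$, and at points of $M$ the last term has differential $g_{z_j}dr$.

Suppose that $r=u+\varphi(Z,v)$, where $Z\in\C^{n-1}$ and $w=u+iv$. The complex tangent vector over $\xi\in\C^{n-1}$ is $(\xi,\eta)$ with $\eta=-2\partial_Z\varphi(\xi)/(1-i\varphi_v)$, and the Levi form takes on it the value
\begin{align}\label{E:graph}
 \sum_{j,k}\varphi_{Z_j\bar Z_k}\xi_j\bar\xi_k+\RE\big(i\,\partial_Z\varphi_v(\xi)\,\bar\eta\big)+\tfrac14\varphi_{vv}|\eta|^2.
\end{align}

\subsection{Frames for Levi corank one}\label{S:frame}
Let $\Omega$ be pseudoconvex near a boundary point of Levi corank at most $1$. On a neighborhood $U\subset\C^n$ of this point there is a frame $L,L_1,\dots,L_{n-2},N$ of $(1,0)$-vector fields such that, on all of $U$,
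\[
 Lr=L_jr=0,\qquad Nr=1,\qquad H_r(L,L_j)=0,\qquad \big(H_r(L_j,L_k)\big)>0.
\]
To obtain it, choose the $L_j$ first and then orthogonalize $L$ against them. The frame is real-analytic if $r$ is. If $n=2$, we may take $L=r_{z_2}\partial_{z_1}-r_{z_1}\partial_{z_2}$, and $U$ may be a neighborhood of all of $M$. We write $M$ for $M\cap U$ and set
\[
 \Lambda=H_r(L,L),\qquad\lambda=\Lambda|_M\ge0,\qquad W=\{\lambda=0\}.
\]
Up to a positive smooth factor, $\lambda$ is the Levi determinant. Let $E\subset TM$ be the plane field spanned by the real and imaginary parts of $L$. At $q\in W$ we have $d\lambda=0$, so the Hessian of $\lambda$ is well defined. Its restriction to $E_q$ is denoted by $Q_q$. It is positive semi-definite.

The notation $f=\Ol$ on a set means that $|f|\le C\sqrt\lambda$ locally on that set. Since $\lambda$ is smooth and nonnegative, we have the standard estimate
\begin{align}\label{E:Glaeser}
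 d\lambda=\Ol\quad\text{on }M,
\end{align}
see \cite[Section 2]{GH}. In particular, $\sqrt\lambda$ is locally Lipschitz.

\subsection{Admissible multipliers}
Let $\theta$ be the restriction of $i(\bar\partial r-\partial r)$ to $M$, and let $T=\frac i2(N-\bar N)$. Then
\begin{align}\label{E:dtheta}
 \theta(T)=1,\qquad d\theta(L,\bar L)=2i\lambda,\qquad d\theta(L,T)=H_r(L,N).
\end{align}
The real $1$-form $\alpha=d\theta(\,\cdot\,,T)$ is the D'Angelo form, see \cite{BS}. We call a real function $g$ on an open subset of $M$ \emph{admissible} if
\[
 Dg:=Lg+H_r(L,N)\,g=\Ol.
\]
Equivalently, $Vg+\alpha(V)g=\Ol$ for all smooth sections $V$ of $E$. The following observation corresponds to the necessity part of \cite[Proposition 5.2]{GH}.

\begin{lemma}\label{L:necessary}
If $\rho=gr$ is a $\mathcal C^2$-smooth defining function which is plurisubharmonic on $M$, then the $\mathcal C^1$-function $g|_M$ is admissible.
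\end{lemma}

\begin{proof}
By \eqref{E:product}, $H_\rho(L,N)=Dg$ and $H_\rho(L,L)=g\lambda$ on $M$. Apply the Cauchy--Schwarz inequality to $H_\rho$.
\end{proof}

\section{A counterexample of type 4}

Consider the polynomial
\[
 \varphi(z,v)=\tfrac19|z|^6-\tfrac12|z|^4v+|z|^2v^2+|z|^{10}.
\]
By \cite[Theorem 3.1]{GH} with $k=3$, the domain $\{u+\varphi<0\}\subset\C^2$ is pseudoconvex near $0$, and none of its $\mathcal C^2$-smooth local defining functions is plurisubharmonic on the boundary near $0$. Its type at $0$ is $6$. We lower the type by placing this domain in $\C^n$ as a non-holomorphic slice.

\begin{theorem}\label{T:counter}
Let $n\ge3$. For $(z,\zeta,z',w)\in\C\times\C\times\C^{n-3}\times\C$, set
\[
 r=u+\varphi(z,v)+\psi,\qquad \psi=|\zeta-\bar z|^4+|z'|^2\big(1+|z|^2+|\zeta|^2\big),
\]
and let $\Omega=\{r<0\}$.
\begin{itemize}
\item[(i)] $\Omega$ is pseudoconvex near $0$. At $0$ it has type $4$ and Levi corank $2$.
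\item[(ii)] No $\mathcal C^2$-smooth local defining function for $\Omega$ is plurisubharmonic on $M$ near $0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $d=|\zeta-\bar z|$. Since $d^2=|z|^2+|\zeta|^2-2\RE(z\zeta)$, we have for $\xi=(\xi_1,\xi_2,\xi')$, near $0$,
\begin{align*}
 H_\psi(\xi,\xi)&\ge 2d^2(|\xi_1|^2+|\xi_2|^2)+|\xi'|^2+|\xi_1z'+z\xi'|^2+|\xi_2z'+\zeta\xi'|^2\\
 &\ge c\big((d^2+|z'|^2)|\xi|^2+|\xi'|^2\big).
\end{align*}
Also $|\partial\psi(\xi)|\le C\big((d^3+|z'|^2)|\xi|+|z'||\xi'|\big)$, so that $|\partial\psi(\xi)||\xi|\le CH_\psi(\xi,\xi)$. By \eqref{E:graph}, the Levi form of $r$ over $\xi$ is the sum of the Levi form of $u+\varphi$ over $\xi_1$, the term $H_\psi(\xi,\xi)$, and an error bounded by
\[
 C(|\varphi_{zv}|+|\varphi_{vv}|)\,|\partial\psi(\xi)|\,|\xi|.
\]
As $\varphi_{zv}$ and $\varphi_{vv}$ vanish at $0$, the error is absorbed by $H_\psi(\xi,\xi)$. Hence $\Omega$ is pseudoconvex near $0$. The Levi form at $0$ is $|\xi'|^2$, which has corank $2$.

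The $z$-axis has order of contact $4$. Let $t\mapsto(Z(t),w(t))$, $Z=(z,\zeta,z')$, be any holomorphic curve through $0$, of multiplicity $m$. If $w$ has order $m$, then so does $r$ along the curve. Otherwise $Z$ has order $m$, and $\varphi=o(|t|^{4m})$ along the curve. On the circle $|t|=\varepsilon$, the functions $u$ and $\RE(z\zeta)$ have mean zero. Thus the mean of $d^2+|z'|^2$ is that of $|Z|^2$, which is at least $c\varepsilon^{2m}$. Since $\psi\ge\frac12(d^2+|z'|^2)^2$, the mean of $r$ is at least $c'\varepsilon^{4m}$. So $r$ vanishes to order at most $4m$ along the curve, and the type is $4$.

(ii) Suppose that $\rho=gr$ is such a function. Consider a point of $M$ near $0$ with $\zeta=\bar z$ and $z'=0$. There $r_\zeta=r_{\zeta\bar\zeta}=r_{\zeta\bar w}=0$, so \eqref{E:product} gives $\rho_{\zeta\bar\zeta}=0$ and $\rho_{\zeta\bar w}=g_\zeta r_{\bar w}$. Since $H_\rho\ge0$, it follows that $g_\zeta=0$, and hence also $g_{\bar\zeta}=0$.

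Set $\tilde g(z,w)=g(z,\bar z,0,w)$. Then $\tilde\rho(z,w)=\rho(z,\bar z,0,w)=\tilde g\cdot(u+\varphi)$ is a $\mathcal C^2$-smooth local defining function for $\{u+\varphi<0\}$. At boundary points, $\tilde g_z=g_z+g_{\bar\zeta}=g_z$ and $\tilde g_w=g_w$. Moreover, the derivatives of $\psi$ in $z,\bar z$ of order at most two vanish on the slice. By \eqref{E:product}, the complex Hessian of $\tilde\rho$ at a boundary point is therefore the $(z,w)$-block of the complex Hessian of $\rho$. So $\tilde\rho$ is plurisubharmonic on the boundary near $0$, which contradicts \cite[Theorem 3.1]{GH}.
\end{proof}

\section{The weakly pseudoconvex set near points of type 4}

From now on we are in the setting of Section \ref{S:frame}. We begin by expressing the type condition through $\lambda$.

\begin{lemma}\label{L:type}
If $q\in W$ has type at most $4$, then $Q_q\ne0$.
\end{lemma}

For $n=2$, this and its converse are part of the usual characterization of finite type, see \cite[Section 2]{GH}.

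\begin{proof}
Choose holomorphic coordinates $(z,\zeta,w)\in\C\times\C^{n-2}\times\C$ centered at $q$ in which $M=\{u+\varphi(z,\zeta,v)=0\}$ with $d\varphi(0)=0$, and in which the Taylor polynomial of degree $4$ of $\varphi(z,\zeta,0)$ has no pluriharmonic terms and has quadratic part $|\zeta|^2$. Give $z,\zeta,v$ the weights $1,2,4$. Up to terms of weight at least $5$,
\[
 \varphi=2\RE(az^2\bar z)+|\zeta|^2+2\RE\sum_j\zeta_j\big(b_j|z|^2+c_j\bar z^2\big)+p(z),
\]
where $p$ is homogeneous of degree $4$ without harmonic terms. Using $\zeta_j+\bar c_jz^2$ as new coordinates, we may assume that $c_j=0$.

By \eqref{E:graph}, the Levi matrix has entries $\varphi_{Z_j\bar Z_k}+\OO(|\varphi_{Z_j}|+|\varphi_{Z_k}|)$, where $Z=(z,\zeta)$. The $z\bar z$-entry is nonnegative, and hence so is its part of lowest weight. Its part of weight $1$ is $4\RE(az)$, so $a=0$. Its part of weight $2$ is then $2\RE\sum b_j\zeta_j+p_{z\bar z}$, so $b_j=0$.

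On the surface $M\cap\{\zeta=0,\,v=0\}$, whose tangent plane at $q$ is $E_q$, the $z\bar z$-entry is now $p_{z\bar z}+\OO(|z|^3)$, the mixed entries are $\OO(|z|^2)$, and the $\zeta\bar\zeta$-block is $I+\OO(|z|)$. So the Levi determinant on this surface is $p_{z\bar z}+\OO(|z|^3)$. If $Q_q=0$, then $p=0$, and the $z$-axis has order of contact at least $5$.
\end{proof}

\begin{definition}
A \emph{carrier} is a smooth embedded hypersurface $S$ of $M$, not necessarily closed, which near each of its points is the zero set of a smooth real function $s$ on $M$ with
\[
 s=\Ol\quad\text{and}\quad ds|_E\ne0.
\]
The integral curves of the line field $\ell=E\cap TS$ are called the \emph{leaves} of $S$.
\end{definition}

Near each point of a carrier $S$ we have $W\subset S$. Carriers are found by differentiating the Levi determinant, a device familiar from \cite{DF2,Ca}.

\begin{lemma}\label{L:carrier}
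\begin{itemize}
\item[(i)] Every $q\in W$ of type at most $4$ lies on a carrier.
\item[(ii)] If $\Omega\Subset\C^2$ is pseudoconvex and of type at most $4$ at every boundary point, then the compact set $W_0=\{q\in W:\det Q_q=0\}$ lies on a single carrier.
\end{itemize}
If $M$ is real-analytic, these carriers can be chosen real-analytic.
\end{lemma}

\begin{proof}
(i) By Lemma \ref{L:type}, there is a section $X$ of $E$ with $XX\lambda(q)>0$. Take $s=X\lambda$ and use \eqref{E:Glaeser}.

(ii) Let $X_1,X_2$ be the real and imaginary parts of $L$. On $W_0$, the symmetric matrix $\big(\frac12(X_jX_k+X_kX_j)\lambda\big)$ has one positive eigenvalue and the eigenvalue $0$. Near $W_0$, a unit eigenvector $(a_1,a_2)$ for the larger eigenvalue is thus determined up to sign, and locally it is as regular as the matrix. Put $X=a_1X_1+a_2X_2$. The set $\{X\lambda=0\}$ does not depend on the sign, and $XX\lambda>0$ on $W_0$. Its intersection with a small neighborhood of $W_0$ is the required carrier.
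\end{proof}

\begin{lemma}\label{L:restrict}
Let $f$ be a smooth function on $M$ near a point of a carrier $S$. If $f=\Ol$ on $S$, then $f=\Ol$ on $M$ near that point.
\end{lemma}

\begin{proof}
Let $\pi$ be a smooth local retraction onto $S$. Since $f$ and $\sqrt\lambda$ are locally Lipschitz,
\[
 |f|\le|f\circ\pi|+C|s|\le C\sqrt{\lambda\circ\pi}+C|s|\le C\sqrt\lambda+C'|s|\le C''\sqrt\lambda.\qedhere
\]
\end{proof}

\section{Local plurisubharmonic defining functions}

This section contains the proof of the local existence theorem.

\begin{theorem}\label{T:local}
Let $\Omega\subset\C^n$ be smoothly bounded and pseudoconvex near $p_0\in b\Omega$. Suppose that the type at $p_0$ is at most $4$ and that the Levi corank at $p_0$ is at most $1$; the latter is automatic for $n=2$. Then $\Omega$ has a smooth local defining function which is plurisubharmonic on a neighborhood of $p_0$ in $\C^n$. If $b\Omega$ is real-analytic near $p_0$, this function can be chosen real-analytic.
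\end{theorem}

We state the two ingredients in a form that also serves the global problem. The first one reduces admissibility to a condition along the leaves.

\begin{lemma}\label{L:extend}
Let $S$ be a carrier, and let $g_0\ge0$ be a smooth function on $S$ with
\begin{align}\label{E:ode}
 Yg_0+\alpha(Y)g_0=\Ol\quad\text{on }S
\end{align}
for all local sections $Y$ of $\ell$. Let $K\subset S$ be compact. Then there is a compactly supported smooth function $g\ge0$ on $M$ which, near $K$, is admissible and agrees with $g_0$ on $S$. If $\supp g_0\subset K$, then $g$ is admissible on all of $M$.
\end{lemma}

\begin{proof}
Near a point of $S$, choose $s$ as in the definition of a carrier, and a frame $X,Y$ of $E$ with $Xs=1$ and $Ys=0$. Let $\pi$ be the projection onto $S$ along the integral curves of $X$, and set
\begin{align}\label{E:extension}
 \hat g=(g_0\circ\pi)\,e^{-s\,\alpha(X)}.
\end{align}
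On $S$ we have $\hat g=g_0$, $X\hat g+\alpha(X)\hat g=0$, and $Y\hat g+\alpha(Y)\hat g=\Ol$. So $\hat g$ is admissible by Lemma \ref{L:restrict}.

Cover $K$ by finitely many such neighborhoods $O_j$, with extensions $\hat g_j$. Choose nonnegative $\chi_j\in\mathcal C^\infty_c(O_j)$ whose sum $\chi$ equals $1$ near $K$, and put $g=\sum\chi_j\hat g_j$. Then
\[
 Dg=\sum\chi_jD\hat g_j+\sum\hat g_jL\chi_j.
\]
The first sum is $\Ol$. The second equals $g_0L\chi$ on $S$. It therefore vanishes on $S$ near $K$, and on all of $S$ if $\supp g_0\subset K$. Since it is compactly supported in $\bigcup O_j$, and $\lambda>0$ on $O_j\setminus S$, both claims follow from Lemma \ref{L:restrict}.
\end{proof}

The second ingredient is due to Gallagher--Harz for $n=2$. Both corrections in the proof are taken from \cite[Section 6]{GH}; we verify that they work for corank one in $\C^n$.

\begin{proposition}\label{P:ambient}
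Let $K\subset M$ be compact, with $Q_q\ne0$ for all $q\in K\cap W$. If there is a positive admissible smooth function $g$ near $K$, then $\Omega$ has a smooth defining function which is plurisubharmonic on a neighborhood of $K$ in $\C^n$.
\end{proposition}

\begin{proof}
We work near $K$, and extend $g$ smoothly off $M$. Set $A=|L\Lambda|^2$ and $B=H_A(L,L)$. By \eqref{E:Glaeser}, $A$ and all its first derivatives in $\C^n$ are $\Ol$ on $M$. On $W$ we have $B=|LL\lambda|^2+|\bar LL\lambda|^2>0$. Let $\nu=\frac12(N+\bar N)$, so that $\nu r=1$. Choose a smooth real function $F$ with
\[
 F=-\frac{g\,\nu\Lambda+H_g(L,L)}{B}\quad\text{near }W,
\]
cut off so close to $W$ that $\tilde g=g+FA$ is positive. Then $\tilde g|_M$ is admissible. For $\rho=\tilde gr$ we have $H_\rho(L,L)=\tilde g\Lambda+rH_{\tilde g}(L,L)$, because $Lr=0$. Hence, on $M$,
\[
 \nu H_\rho(L,L)=g\,\nu\Lambda+H_g(L,L)+FB+\Ol=\Ol.
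\]
Furthermore, \eqref{E:product} shows that on $M$
\[
 H_\rho(L,L)=\tilde g\lambda,\quad H_\rho(L,L_j)=0,\quad H_\rho(L,N)=\Ol,\quad \big(H_\rho(L_j,L_k)\big)>0.
\]

At a point near $K$, write $\xi\in\C^n$ as $\xi=aL+\xi'+bN$ with $\xi'$ in the span of the $L_j$. We apply Taylor's formula along the integral curve of $\nu$ through this point, and evaluate $\lambda$ where that curve meets $M$. This gives
\begin{align*}
 H_\rho(\xi,\xi)&\ge\big(c\lambda-C|r|\sqrt\lambda-Cr^2\big)|a|^2+c|\xi'|^2-C|r||a||\xi'|\\
 &\qquad-C\big(\sqrt\lambda+|r|\big)|a||b|-C|\xi'||b|-C|b|^2\\
 &\ge-C'\big(r^2|\xi|^2+|b|^2\big).
\end{align*}
Since $\partial\rho(\xi)=\tilde gb+r\,\partial\tilde g(\xi)$, we obtain
\[
 H_\rho(\xi,\xi)\ge-C_0\big(\rho^2|\xi|^2+|\partial\rho(\xi)|^2\big).
\]
Now let $\hat\rho=\rho+(C_1+C_2|z|^2)\rho^2$, as in \cite[Lemma 6.1]{GH}. Expanding the Hessian and using $4|\rho||\partial\rho(\xi)||z||\xi|\le\frac12\rho^2|\xi|^2+8|z|^2|\partial\rho(\xi)|^2$, we find
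\begin{align*}
 H_{\hat\rho}(\xi,\xi)\ge{}&\big(1+2(C_1+C_2|z|^2)\rho\big)H_\rho(\xi,\xi)\\
 &+\tfrac12C_2\rho^2|\xi|^2+(2C_1-6C_2|z|^2)|\partial\rho(\xi)|^2.
\end{align*}
Take $C_2=4C_0$, and then $C_1>C_0+3C_2\max_K|z|^2$. Sufficiently near $K$, the factor in front of $H_\rho$ lies in $[0,2]$, and $\hat\rho$ is a plurisubharmonic defining function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:local}]
If $p_0\notin W$, then $r+Cr^2$ has the required properties for large $C$. Otherwise, let $S$ be a carrier through $p_0$, and let $Y$ span $\ell$ near $p_0$. Solve the linear ordinary differential equation
\[
 Yg_0+\alpha(Y)g_0=0\quad\text{on }S,
\]
with $g_0=1$ on a hypersurface of $S$ through $p_0$ transverse to $Y$. Then $g_0>0$, and \eqref{E:extension} is a positive admissible function near $p_0$. By Lemma \ref{L:type}, Proposition \ref{P:ambient} applies with $K=\{p_0\}$. No cut-off function is needed for this $K$, so every step preserves real-analyticity.
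\end{proof}

\section{Global plurisubharmonic defining functions}

In this section, $\Omega\Subset\C^2$ is smoothly bounded, pseudoconvex, and of type at most $4$ at every boundary point. Then $E=\ker\theta$, and each carrier is a surface whose leaves are co-oriented by $\theta$.

A \emph{weak curve} is a regular curve in $W$ that is tangent to $E$. Locally it is a piece of a leaf in any carrier that meets it. Its tangent is a null vector of $Q$, so it lies in $W_0$. A closed weak curve is called a \emph{weak cycle}. A \emph{weak torus} is a closed connected smooth surface in $W$ which contains no weak cycle. Such a surface is locally an open subset of a carrier, so it is itself a carrier. It is indeed a torus, since it is foliated and every foliation of the Klein bottle has a closed leaf \cite{Kn}. By the classical theory of flows on the torus, it has a closed transversal meeting every half-leaf, and the \emph{return map} on this transversal is a circle diffeomorphism with irrational rotation number, see \cite[Chapter 14]{KH}.

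Let $\gamma$ be a weak cycle in a carrier $S$. By co-orientability, it has an annular neighborhood in $S$. Use an angular variable $y$ on the annulus, and label the leaves by their intersection with the transversal $\{y=0\}$. This gives a local diffeomorphism $\Phi(y,t)$ into $S$, defined for $|y|<2$ and small $|t|$, such that $\Phi(\cdot,0)$ traverses $\gamma$ with period $1$, $\Phi^*\theta$ is a positive multiple of $dt$, and
\[
 \Phi(y+1,t)=\Phi(y,P(t)).
\]
The increasing germ $P$, with $P(0)=0$, is the \emph{return map} of $\gamma$. The \emph{order} of $\gamma$ in $S$ is the least $j$ for which $\partial_t^j(\lambda\circ\Phi)(\cdot,0)\not\equiv0$. It is a positive even number or $\infty$.

We call a compact subset of $M$ \emph{unobstructed} if, near that set, $\Omega$ has a smooth defining function which is plurisubharmonic on $M$.

\begin{theorem}\label{T:global}
Let $\Omega\Subset\C^2$ be a smoothly bounded, pseudoconvex domain of type at most $4$. Then $\Omega$ has a smooth defining function which is plurisubharmonic on a neighborhood of $\bar\Omega$ if and only if every weak cycle and every weak torus is unobstructed. Moreover:
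\begin{itemize}
\item[(i)] A weak torus is unobstructed if and only if its return map is smoothly conjugate to a rotation.
\item[(ii)] A weak cycle of order $2k<\infty$ in a carrier is unobstructed if and only if $P(t)=t+\OO(t^{k+1})$.
\item[(iii)] A weak cycle in a carrier $S$, near which $\lambda|_S\equiv0$, is unobstructed if and only if $P=\mathrm{id}$.
\end{itemize}
If the condition in \textup{(ii)} or \textup{(iii)} fails, or if the return map in \textup{(i)} is not $\mathcal C^2$-conjugate to a rotation, then no $\mathcal C^2$-smooth defining function is plurisubharmonic on $M$.
\end{theorem}

If $M$ is real-analytic, then every weak cycle falls under (ii) or (iii) in the real-analytic carrier of Lemma \ref{L:carrier}(ii). In that case the return maps and orders decide the question completely.

We first rewrite \eqref{E:ode}. Let $Y$ span $\ell$, and let $Z$ be tangent to $S$ with $\theta(Z)=1$. Then $Z-T\in E$, so \eqref{E:dtheta} gives
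\[
 d(g_0\theta|_S)(Y,Z)=Yg_0+\alpha(Y)g_0+\OO(\lambda).
\]
Thus \eqref{E:ode} says that the $1$-form $\omega=g_0\theta|_S$ satisfies $d\omega=\Ol$. We call such forms \emph{admissible}, and we call them positive or nonnegative if $g_0$ is. By Lemmas \ref{L:necessary} and \ref{L:extend} and Proposition \ref{P:ambient}, \emph{a compact subset of $S$ is unobstructed if and only if there is a positive admissible smooth form on $S$ near it}.

Near a weak cycle, the forms $g_0\theta|_S$ correspond through $\Phi^*\omega=G\,dt$ to the functions $G$ with
\begin{align}\label{E:G}
 G(y+1,t)=G(y,P(t))\,P'(t),
\end{align}
and admissibility means that $G_y=\OO(\sqrt{\lambda\circ\Phi})$.

The next lemma allows us to separate the weak cycles from the rest of $W$.

\begin{lemma}\label{L:cycle}
Let $\gamma$ be an unobstructed weak cycle in a carrier $S$.
\begin{itemize}
\item[(i)] A half-leaf of $S$ which lies in $W$ and whose closure contains $\gamma$ is contained in $\gamma$.
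\item[(ii)] There is a nonnegative admissible smooth form with compact support in $S$ which is positive along $\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega$ be a positive admissible smooth form near $\gamma$. Choose the parameter $t$ so that $G(0,t)=1$. By \eqref{E:G}, $P'(t)=1$ whenever the arc $\Gamma_t=\Phi([0,1]\times\{t\})$ lies in $W$. We claim the following for small $\delta>0$.

\smallskip
$(*)$ \emph{If $t_j=P^j(t_0)\in[-\delta,\delta]$ and $\Gamma_{t_j}\subset W$ for all $j\ge0$, then $P(t_0)=t_0$.}
\smallskip

This is Denjoy's distortion argument. If $P(t_0)\ne t_0$, then the intervals $I_j$ with endpoints $t_j,t_{j+1}$ have disjoint interiors, and $P(I_j)=I_{j+1}$. Since $P'(t_i)=1$, we have on $I_0$
\[
 |\log(P^j)'|\le C\sum_{i<j}|I_i|\le2C\delta.
\]
So $|I_j|\ge e^{-2C\delta}|I_0|$ for all $j$, which is impossible. This proves $(*)$. The same statement holds for the opposite orientation of the leaves.

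(i) Suppose that the half-leaf starts at $q\notin\gamma$. Choose $\delta$ so small that $q\notin\Phi([-1,1]\times[-\delta,\delta])$. Let $\Phi(0,t_0)$ be the first point at which the half-leaf meets $\Phi(\{0\}\times[-\delta,\delta])$. Then $t_0\ne0$. Orient the annulus so that $y$ increases along the half-leaf at this point. The arc $\Phi([-1,0]\times\{t_0\})$ misses $q$, so it is an earlier part of the half-leaf. Its initial point is $\Phi(0,P^{-1}(t_0))$, whence $|P^{-1}(t_0)|>\delta\ge|t_0|$. As $P$ is increasing and fixes $0$, the sequence $|P^j(t_0)|$ is strictly decreasing. This contradicts $(*)$.

(ii) Let $Y$ be a nonvanishing field tangent to the leaves near $\gamma$. It suffices to find a smooth function $\chi\ge0$, supported in a small neighborhood of $\gamma$, with $\chi=1$ near $\gamma$ and $Y\chi=\OO(\lambda)$. The form $\chi\omega$ is then as required. We construct $\chi$ on the side $t\ge0$; the other side is treated in the same way.

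If $P(t)=t$ for all small $t\ge0$, take a cut-off function of $t$. Otherwise, after possibly reversing the orientation, there is a small $t_*>0$ with $P(t_*)<t_*$. Let $Y$ point in the direction of increasing $y$. Choose $a\colon[0,1]\to\R$ with $a'>0$, $a(0)=P(t_*)$ and $a(1)=t_*$, such that $y\mapsto\Phi(y,a(y))$ is a smooth closed curve $\sigma$. The curves $\gamma$ and $\sigma$ bound the annulus $\mathcal A=\Phi(\{0\le y\le1,\ 0\le t\le a(y)\})$, and $Y$ points strictly into $\mathcal A$ along $\sigma$.

A forward half-leaf starting on $\sigma$ stays in $\mathcal A$ and never returns to $\sigma$. In particular it is not closed, so by $(*)$ it is not contained in $W$. Let $\phi_\tau$ be the flow of $Y$, and define
\[
 F(\phi_\tau(x))=\int_0^\tau\lambda(\phi_{\tau'}(x))\,d\tau',\qquad x\in\sigma,\ \tau\ge0.
\]
By compactness of $\sigma$, there are $\tau_0,\eta>0$ with $F>\eta$ on $\phi_{\tau_0}(\sigma)$. The flow embeds $\sigma\times[0,\tau_0]$ as a collar of $\sigma$ in $\mathcal A\setminus\gamma$. Choose a smooth $\kappa\ge0$ with $\kappa=0$ near $0$ and $\kappa=1$ on $[\eta,\infty)$. Set $\chi=\kappa(F)$ on the collar, $\chi=1$ on the rest of $\mathcal A$, and $\chi=0$ beyond $\sigma$. Then $\chi$ is smooth, and $Y\chi$ equals $\kappa'(F)\lambda$ on the collar and vanishes elsewhere.
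\end{proof}

We also use the theorem of Schwartz \cite{Sch}: a minimal set of a $\mathcal C^2$-flow on a compact connected surface is a fixed point, a periodic orbit, or the whole surface, which is then a torus.

\begin{proof}[Proof of Theorem \ref{T:global}]
The necessity in the first assertion is clear. Assume that all weak cycles and weak tori are unobstructed. We show that for each $q\in M$ there is a smooth admissible function $g_q\ge0$ on $M$ with $g_q(q)>0$. For $q\notin W$, a bump function supported off $W$ will do. For $q\in W$ it suffices, by Lemma \ref{L:extend}, to find a nonnegative admissible smooth form which has compact support in a carrier and is positive at $q$. If $q\in W_0$, let $S$ be the carrier from Lemma \ref{L:carrier}(ii). Otherwise let $S$ be any carrier through $q$.

\smallskip
\noindent\textsc{Case 1}: \emph{Both half-leaves starting at $q$ leave $W$.} This is so whenever $q\notin W_0$. Choose a compact embedded arc of the leaf, with $q$ in its interior and with endpoints outside $W$. Take flow box coordinates $(y,t)\in[0,1]\times(-\delta,\delta)$ around it, such that $\theta|_S$ is a positive multiple of $dt$ and $\lambda>0$ for $y$ near $0$ and $1$. Let $\omega=\chi_1(y)\chi_2(t)\,dt$ with nonnegative bump functions $\chi_1,\chi_2$ equal to $1$ at $q$, where $\chi_1'$ is supported sufficiently near $\{0,1\}$. Then $d\omega$ is supported in $\{\lambda>0\}$, so $\omega$ is admissible.

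\smallskip
\noindent\textsc{Case 2}: \emph{A half-leaf starting at $q$ stays in $W$.} It then stays in the compact set $W_0\subset S$. The unit vectors of $\ell$ form a double cover $\tilde S$ of $S$, which carries a nonvanishing vector field lifting $\ell$. The half-leaf lifts to a forward orbit in the compact preimage $\tilde W_0$ of $W_0$. Cut off the vector field away from $\tilde W_0$, inside a compact subsurface of $\tilde S$, and extend it by zero to the double of that subsurface. The limit set of the orbit contains a minimal set in $\tilde W_0$, which is not a fixed point.

By Schwartz's theorem there are two possibilities. If the minimal set is a periodic orbit, it projects to a weak cycle $\gamma$ in the closure of the half-leaf. By Lemma \ref{L:cycle}, $q\in\gamma$, and the required form exists. Otherwise the minimal set is the whole component containing the orbit. It then projects to a closed surface in $W$ which contains $q$ and in which all leaves are dense. This is a weak torus. It is a compact carrier, and by assumption it has a positive admissible form.

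\smallskip
Admissibility is a linear condition and $M$ is compact. So a finite sum of the $g_q$ is positive and admissible on $M$. Proposition \ref{P:ambient} gives a defining function $\rho$ which is plurisubharmonic near $M$. For small $\delta>0$, let $\kappa$ be smooth, convex and nondecreasing, with $\kappa(t)=t$ for $t\ge-\delta$ and $\kappa$ constant for $t\le-2\delta$. Then $\kappa\circ\rho$ extends by a negative constant to a plurisubharmonic defining function near $\bar\Omega$. This proves the first assertion.

(i) On a weak torus $\lambda\equiv0$, so the admissible forms are the closed ones. A positive closed form restricts on the closed transversal to a positive density which is invariant under the return map. Conversely, transporting such a density along the leaves gives a positive closed form. Finally, a positive invariant smooth density exists exactly if the return map is smoothly conjugate to a rotation, the conjugacy being its normalized primitive.

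(ii) Let $G>0$ satisfy \eqref{E:G} and $G_y=\OO(\sqrt{\lambda\circ\Phi})=\OO(|t|^k)$. With $m=G(0,\cdot)$ we get
\[
 m(P(t))P'(t)-m(t)=\int_0^1G_y(y,t)\,dy=\OO(|t|^k).
\]
Integration in $t$ yields $\int_t^{P(t)}m=\OO(|t|^{k+1})$, that is, $P(t)=t+\OO(t^{k+1})$.

Conversely, assume this estimate, so that $P'(t)-1=\OO(|t|^k)$. By the definition of the order, there is an open interval $J\Subset(0,1)$ with $\lambda\circ\Phi\ge ct^{2k}$ for $y\in J$ and small $t$. Let $\chi(y)$ increase from $0$ to $1$, with $\supp\chi'\subset J$. Then
\[
 G(y,t)=1+\chi(y)\big(P'(t)-1\big),\qquad0\le y\le1,
\]
extends smoothly by \eqref{E:G} and defines a positive admissible form near $\gamma$.

(iii) Here admissibility means $G_y=0$, and the computation in (ii) gives $\int_t^{P(t)}m=0$, so $P=\mathrm{id}$. For the converse take $G=1$.

Finally, by Lemma \ref{L:necessary}, a $\mathcal C^2$-smooth defining function which is plurisubharmonic on $M$ yields a positive admissible form of class $\mathcal C^1$ on each carrier. The necessity arguments in (ii) and (iii) apply to it unchanged, and the one in (i) produces a conjugacy of class $\mathcal C^2$.
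\end{proof}

By the theorem of Herman and Yoccoz \cite{He,Yo}, a smooth circle diffeomorphism with Diophantine rotation number is smoothly conjugate to a rotation. This gives a sufficient condition that involves no jets.

\begin{corollary}
Let $\Omega\Subset\C^2$ be a smoothly bounded, pseudoconvex domain of type at most $4$. If there is no weak cycle, and if the return map of every weak torus has Diophantine rotation number, then $\Omega$ has a smooth defining function which is plurisubharmonic near $\bar\Omega$.
\end{corollary}

The global existence result of \cite{GH} for strict type $4$ is the case $W_0=\emptyset$.

\begin{remark}\label{R:flat}
For a smooth boundary, $\lambda|_S$ may vanish to infinite order along a weak cycle without vanishing identically near it. The first assertion of Theorem \ref{T:global} covers such cycles, and the proof of (ii) shows that $P(t)-t$ is flat if the cycle is unobstructed. We do not obtain an explicit necessary and sufficient condition in this case.
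\end{remark}

\section{Domains with prescribed return maps}

It remains to see that the conditions in Theorem \ref{T:global} are not automatic. Domains with prescribed weakly pseudoconvex sets are constructed in \cite{FPZ}. Here we need to prescribe the foliation as well. Let $\mathbb T^2=(\R/2\pi\Z)^2$. Through the exponential map we identify $(\C\setminus\{0\})^2$ with $\{z=x+iy:x\in\R^2,\ y\in\mathbb T^2\}$, and we set $\Sigma=\{x=0\}$.

\begin{theorem}\label{T:realize}
Let $\beta\colon\mathbb T^2\to\R^2$ and $\mu\colon\mathbb T^2\to[0,\infty)$ be smooth, with $|\beta|=1$. Then there is a smoothly bounded, pseudoconvex domain $\Omega\Subset\C^2$ of type at most $4$ for which $\Sigma$ is a carrier containing $W$, and
\[
 \theta|_\Sigma=\beta_1dy_1+\beta_2dy_2,\qquad\lambda|_\Sigma=\mu/8.
\]
If $\beta$ and $\mu$ are real-analytic, then so is $b\Omega$.
\end{theorem}

\begin{proof}
Put $u=\beta_1x_1+\beta_2x_2$ and $s=\beta_2x_1-\beta_1x_2$, so that $(y,u,s)$ are coordinates. We take $\Omega=\{r<0\}$, where
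\[
 r=u+\mu(y)s^2+c(y)s^3+\varepsilon^{-3}|x|^4,
\]
and $c$ and $\varepsilon>0$ are to be chosen. For a real function $f$, let $L_f=f_{z_2}\partial_{z_1}-f_{z_1}\partial_{z_2}$ and $\Lambda_f=H_f(L_f,L_f)$.

Let $r_0=u+\mu s^2$. On $\Sigma$, the field $L_{r_0}=\frac12(\beta_2\partial_{z_1}-\beta_1\partial_{z_2})$ has real coefficients, the matrix $(u_{z_j\bar z_k})$ is purely imaginary and antisymmetric, and $L_{r_0}s=\frac14$. Therefore
\[
 \Lambda_{r_0}=\tfrac18\mu(y)+e(y)s+\OO(s^2+|u|)
\]
for a function $e$ that depends only on $\beta$ and $\mu$. Near $\Sigma$, the set $\{r=0\}$ is a graph $u=\OO(s^2)$ over $(y,s)$. On it, $d(r-r_0)=\OO(s^2)$ and
\[
 H_{r-r_0}(L_r,L_r)=6cs|L_rs|^2+\OO(s^2)=\tfrac38cs+\OO(s^2).
\]
We choose $c=-\frac83e$. Then, for each fixed $\varepsilon$,
\begin{align}\label{E:jet}
 \lambda=\tfrac18\mu(y)+\OO(s^2)\quad\text{near }\Sigma.
\end{align}

For $y_0\in\mathbb T^2$, consider the rescaled function $R_\varepsilon(z)=\varepsilon^{-1}r(iy_0+\varepsilon z)$. It satisfies $\Lambda_{R_\varepsilon}(z)=\varepsilon\Lambda_r(iy_0+\varepsilon z)$, and $R_\varepsilon>0$ for $|x|\ge2$ if $\varepsilon$ is small. As $\varepsilon\to0$, it converges with all derivatives, on bounded sets and uniformly in $y_0$, to
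\[
 R_0=\beta(y_0)\cdot x+|x|^4.
\]
Since $y_0$ is arbitrary, it suffices to examine the zeros of $R_\varepsilon$ in the plane $\{y=0\}$. There, $\{R_0=0\}$ is a smooth closed convex curve through the origin, on which $dR_0\ne0$. Along it, $\Lambda_{R_0}>0$ except at the origin, near which $\Lambda_{R_0}=\frac34s^2+\OO(s^4)$.

It follows that for small $\varepsilon$, uniformly in $y_0$, the set $\{R_\varepsilon=0\}$ in this plane is a smooth Jordan curve with $dR_\varepsilon\neq0$. On an arc of fixed size around the origin, parametrized by $s$, the second derivative of $\Lambda_{R_\varepsilon}$ is at least $1$. On the rest of the curve, $\Lambda_{R_\varepsilon}>0$. By \eqref{E:jet}, we have on the arc
\[
 \Lambda_{R_\varepsilon}\ge\tfrac18\varepsilon\mu(y_0)+\tfrac12s^2.
\]
Hence $\Omega$ is a smoothly bounded disc bundle over $\mathbb T^2$, it is pseudoconvex, $W\subset\Sigma$, and $s=\Ol$ near $\Sigma$. Along $\Sigma$ we have $\theta=\sum(r_{x_j}dy_j-r_{y_j}dx_j)=\beta_1dy_1+\beta_2dy_2$, so $\partial_s\in E$ there. Thus $\Sigma$ is a carrier. Since $Q_q(\partial_s,\partial_s)>0$, each $q\in W$ has type $4$.
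\end{proof}

\begin{example}
For integers $m\ge2$ and $k\ge1$, take
\[
 \beta=\frac{(1,-\sin^my_1)}{\sqrt{1+\sin^{2m}y_1}},\qquad\mu=(1-\cos y_1)^k.
\]
The resulting real-analytic domain is strictly pseudoconvex except along the weak cycle $\gamma=\Sigma\cap\{y_1=0\}$. This cycle has order $2k$ in $\Sigma$ and return map $P(t)=t+2\pi t^m+\OO(t^{m+1})$. By Theorem \ref{T:global}, a plurisubharmonic defining function exists if and only if $m>k$.

For $\omega=\theta|_\Sigma$ we have $G_y=G\,\alpha(\Phi_*\partial_y)$ along $\gamma$, so \eqref{E:G} gives $\int_\gamma\alpha=\log P'(0)=0$. Thus the period of the D'Angelo form, which is the obstruction on the worm domain, does not detect the failure for $m\le k$.
\end{example}

\begin{example}
Arnold \cite{Ar} constructed an orientation preserving real-analytic circle diffeomorphism with irrational rotation number whose conjugacy to the rotation is not absolutely continuous. Its suspension is a real-analytic torus with a co-oriented real-analytic foliation. Diffeomorphic compact real-analytic manifolds are real-analytically diffeomorphic \cite{Gr}, so we may regard this foliation as one on $\mathbb T^2$. Let $\beta$ be its unit normal, and let $\mu=0$.

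Theorem \ref{T:realize} yields a bounded pseudoconvex domain of type $4$ with real-analytic boundary and without any weak cycle. By Theorem \ref{T:local}, it has a real-analytic plurisubharmonic defining function near each boundary point. By Theorem \ref{T:global}, none of its $\mathcal C^2$-smooth global defining functions is plurisubharmonic on the boundary.
\end{example}

\begin{thebibliography}{99}

\bibitem{Ar} V. I. Arnold, \emph{Small denominators I. Mappings of the circle onto itself}, Izv. Akad. Nauk SSSR Ser. Mat. 25 (1961), 21--86.

\bibitem{Be} M. Behrens, \emph{Plurisubharmonic defining functions of weakly pseudoconvex domains in $\C^2$}, Math. Ann. 270 (1985), 285--296.

\bibitem{BN} R. Belhachemi and A. Noell, \emph{Global plurisubharmonic defining functions}, Michigan Math. J. 47 (2000).

\bibitem{BS} H. P. Boas and E. J. Straube, \emph{De Rham cohomology of manifolds containing the points of infinite type, and Sobolev estimates for the $\bar\partial$-Neumann problem}, J. Geom. Anal. 3 (1993), 225--235.

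\bibitem{Ca} D. Catlin, \emph{Boundary invariants of pseudoconvex domains}, Ann. of Math. 120 (1984), 529--586.

\bibitem{DF1} K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains: an example with nontrivial Nebenh\"ulle}, Math. Ann. 225 (1977), 275--292.

\bibitem{DF2} K. Diederich and J. E. Forn{\ae}ss, \emph{Pseudoconvex domains with real-analytic boundary}, Ann. of Math. 107 (1978), 371--384.

\bibitem{FPZ} M. Fassina, Y. Pan and Y. Zhang, \emph{Constructing bounded pseudoconvex domains of finite D'Angelo type with prescribed weak loci}, arXiv:2607.10785.

\bibitem{Fo} J. E. Forn{\ae}ss, \emph{Plurisubharmonic defining functions}, Pacific J. Math. 80 (1979), 381--388.

\bibitem{GH} A.-K. Gallagher and T. Harz, \emph{On plurisubharmonic defining functions for pseudoconvex domains in $\C^2$}, Ann. Sc. Norm. Super. Pisa Cl. Sci.; numbering as in arXiv:2204.13270.

\bibitem{Gr} H. Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. 68 (1958), 460--472.

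\bibitem{He} M. R. Herman, \emph{Sur la conjugaison diff\'erentiable des diff\'eomorphismes du cercle \`a des rotations}, Publ. Math. IH\'ES 49 (1979), 5--233.

\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the Modern Theory of Dynamical Systems}, Cambridge University Press, 1995.

\bibitem{Kn} H. Kneser, \emph{Regul\"are Kurvenscharen auf den Ringfl\"achen}, Math. Ann. 91 (1924), 135--154.

\bibitem{Me1} L. Mernik, \emph{Local plurisubharmonic defining functions on the boundary}, Pacific J. Math. 307 (2020), 221--238.

\bibitem{Me2} L. Mernik, \emph{Plurisubharmonic defining functions in $\C^2$}, arXiv:2007.04264.

\bibitem{No} A. Noell, \emph{Local and global plurisubharmonic defining functions}, Pacific J. Math. 176 (1996), 421--426.

\bibitem{Sch} A. J. Schwartz, \emph{A generalization of a Poincar\'e--Bendixson theorem to closed two-dimensional manifolds}, Amer. J. Math. 85 (1963), 453--458.

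\bibitem{Yo} J.-C. Yoccoz, \emph{Conjugaison diff\'erentiable des diff\'eomorphismes du cercle dont le nombre de rotation v\'erifie une condition diophantienne}, Ann. Sci. \'Ecole Norm. Sup. 17 (1984), 333--359.

\end{thebibliography}

\end{document}
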